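\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfe}{\mathbf{e}}

\begin{document}

\title{Exact short-time height statistics and optimal path of a Kardar-Parisi-Zhang interface on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kardar-Parisi-Zhang (KPZ) interface grows on the half-line $x\geq 0$ from a flat state, with its slope at the origin held at a value $A$. At short times the statistics of the height $H$ at the origin are governed by a large-deviation function $s(H,a)$, where $a\propto A\sqrt{t}$. Meerson and Vilenkin evaluated this function in several limits. Here we find it in closed form for all $H$ and $a$. We prove that the equations of the optimal fluctuation method have exactly one solution for each $H$, and we reduce this solution to linear integral equations with explicit kernels. The function $s$ is analytic and strictly convex in $H$, so no dynamical phase transition occurs at any finite $a$. The proof classifies all solutions, and it needs neither analytic continuation nor an assumption on the scattering data. As applications we obtain the variance for arbitrary $a$, the $\lambda H\to\infty$ tail up to exponentially small terms, and the leading $a$-dependent term of the opposite tail.
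\end{abstract}

\maketitle

\section{Introduction}

The standard model for the height $h(x,t)$ of a randomly growing interface is the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}
\begin{equation}\label{KPZ}
\partial_t h=\nu\partial_x^2h+\frac{\lambda}{2}(\partial_xh)^2+\sqrt{D}\,\xi(x,t),
\end{equation}
where $\xi$ is a unit space-time white noise. We take $\lambda<0$. The long-time behavior of Eq.~(\ref{KPZ}) is reviewed in Refs.~\cite{Corwin,Takeuchi}. At times much shorter than $\nu^5/(D^2\lambda^4)$ the noise is effectively weak, and the one-point height distribution takes a large-deviation form. Its exponent is the minimum of an action, and the minimizer is the most likely history of the interface, or optimal path. This description is known as the optimal fluctuation method (OFM) \cite{KK,MKV}. On the full line, exact large-deviation functions have been found for the droplet \cite{DMRS}, stationary \cite{KLD2017} and flat \cite{SM} initial conditions. For the droplet on a half-line they were found at three special values of the boundary slope \cite{KLD2018}.

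Meerson and Vilenkin \cite{MV} studied an initially flat interface on the half-line $x\geq0$ with the boundary condition $\partial_xh(0,t)=A$. They showed that the distribution of $H=h(0,t)$ behaves as $-\ln\mathcal P\simeq s(H,a)/\sqrt t$, with $a\propto A\sqrt t$. They calculated the variance for $a\gg1$, two terms of the $\lambda H\to\infty$ tail, and the leading term of the opposite tail. The whole function $s(H,a)$ was available to them only at $a=0$ \cite{SM}.

Two later developments bear on this problem. First, Barraquand and Le Doussal \cite{BLD} obtained a Fredholm determinant for the Laplace transform of $e^{\lambda H/2\nu}$, valid at any time and any $A$. It coincides with the determinant for the half-Brownian initial condition on the full line; a lattice version of this identity was proved in Ref.~\cite{BW}. Le Doussal \cite{LD} had earlier computed the short-time cumulants for the half-Brownian case. Together these works give access to the expansion of $s$ around the expected height, and we claim no priority for that expansion. In the weak-noise limit, however, the Laplace transform probes only one side of the distribution, and it does not give the optimal path.

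Second, the OFM equations on the full line are integrable \cite{Janas}. Krajenbrink and Le Doussal solved them by inverse scattering for the droplet \cite{KLD2021} and flat \cite{KLD2022} initial conditions. Their flat solution uses a conjectured formula for the phase of a scattering amplitude, and it reaches $\lambda H>0$ by analytic continuation. Lin and Tsai \cite{LT} proved the weak-noise large-deviation principle on the full line, and Tsai \cite{Tsai} made the inverse scattering approach rigorous for rapidly decaying initial data. The main obstacle there is that the scattering problem admits infinitely many candidate solutions. Ref.~\cite{Tsai} excludes the spurious ones at large $\lambda H$ by an assumption, and leaves the flat case open.

Here we solve the problem of Ref.~\cite{MV} for all $H$ and $a$. We prove a closed formula for $s(H,a)$ on both sides of the distribution, prove that the optimal path is unique, and determine this path. We borrow two known tools. One is Sklyanin's reflection matrix for the nonlinear Schr\"odinger equation with a Robin boundary \cite{Sklyanin,BT}. The other is the observation of Ref.~\cite{KLD2022} that flat initial data turn the scattering problem into a Schr\"odinger equation. We show that the Dirichlet and Robin Jost functions of this equation factorize an elementary entire function. Self-adjointness then leaves at most two candidates for each value of the Lagrange multiplier, and a monotonicity argument leaves one for each $H$.

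Section~\ref{sec:det} fixes the notation and recalls the noiseless solution. In Sec.~\ref{sec:exact} we state and derive the main result. Section~\ref{sec:tails} treats the variance and the tails, and Sec.~\ref{sec:disc} contains a summary. Two appendices supply the analytic estimates and the passage from the action to probabilities.

\section{Deterministic evolution}
\label{sec:det}

As in Ref.~\cite{MV}, we measure $t$ in units of the observation time $T$, $x$ in units of $\sqrt{\nu T}$, and $h$ in units of $\nu/|\lambda|$. The problem becomes
\begin{equation}\label{rescaled}
\partial_th=\partial_x^2h-\tfrac12(\partial_xh)^2+\sqrt\epsilon\,\xi,\qquad \partial_xh(0,t)=a,\qquad h(x,0)=0,
\end{equation}
with $\epsilon=D\lambda^2\sqrt T/\nu^{5/2}$ and $a=|\lambda|A\sqrt{T/\nu}$. We will use the notation
\begin{equation}
q=e^{-h/2},\qquad Z=q(0,1)=e^{-H/2},\qquad \alpha=a/2 .
\end{equation}
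Without noise, $q$ obeys the heat equation with the Robin condition $\partial_xq+\alpha q=0$ at $x=0$. Its positive Green's function is
\begin{equation}\label{green}
G(x,y,t)=\bar G(x-y,t)+\bar G(x+y,t)+2\alpha\int_0^\infty e^{\alpha u}\,\bar G(x+y+u,t)\,du,
\end{equation}
where $\bar G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Integration over $y$ gives the expected height \cite{MV}
\begin{equation}\label{H0}
H_0(a)=-2\ln\left[e^{a^2/4}\erfc(-a/2)\right].
\end{equation}

\section{Exact solution of the OFM problem}
\label{sec:exact}

\subsection{OFM formulation}

The OFM replaces $\sqrt\epsilon\,\xi$ in Eq.~(\ref{rescaled}) by a function $\rho(x,t)$ and defines
\begin{equation}\label{action}
s(H,a)=\min\left\{\frac12\int_0^1dt\int_0^\infty dx\,\rho^2\;:\;h(0,1)=H\right\}.
\end{equation}
With $w=-\rho/2$ we have $\partial_tq=\partial_x^2q+wq$, and we must minimize $2\|w\|^2$ at fixed $Z$, where $\|\cdot\|$ is the $L^2$ norm. Let $P(x,t)$ be the propagator of this linear equation from $(x,t)$ to $(0,1)$. Then $\delta Z/\delta w=Pq>0$, so the stationarity condition is
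\begin{equation}\label{stat}
w=zPq
\end{equation}
with a real multiplier $z$. By a \emph{solution of the OFM problem} we mean any square-integrable $w$ that obeys Eq.~(\ref{stat}) and the constraint, whether or not it is a minimizer. Setting $p=zP/2$, we obtain
\begin{gather}
\partial_tq=\partial_x^2q+2pq^2,\qquad -\partial_tp=\partial_x^2p+2p^2q,\label{pq}\\
\partial_xq+\alpha q=\partial_xp+\alpha p=0\quad\text{at }x=0,\label{robin}\\
q(x,0)=1,\qquad p(x,1)=\tfrac z2\,\delta(x).\label{ends}
\end{gather}
The delta function has unit mass on the half-line. These are the Hamilton equations of Ref.~\cite{MV} in Cole-Hopf variables, with $\rho=-4pq$. The integral
\begin{equation}\label{N}
N=\int_0^\infty pq\,dx=\frac{zZ}{2}
\end{equation}
is independent of time, and the Lagrange multiplier of Ref.~\cite{MV} is $\Lambda=-4N$.

Appendix~\ref{app:est} shows that a minimizer exists for every $H$. It also shows that, for any solution, $p$ and $q$ are smooth for $0<t<1$, and that $p$ and $q-1$ decay at large $x$ faster than any exponential. The case $z=0$ is the noiseless solution, so in the derivation we may assume $z\neq0$.

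\subsection{Main result}

We introduce
\begin{equation}
\varphi(\kappa)=\kappa^2-\ln(\kappa-\alpha),\qquad \kappa_c=\frac{\alpha+\sqrt{\alpha^2+2}}{2},\qquad z_c=(\kappa_c-\alpha)e^{-\kappa_c^2}.
\end{equation}
The point $\kappa_c>\max(\alpha,0)$ is a saddle point of $\varphi$. For $y>0$ the function
\begin{equation}\label{imphi}
\im\varphi(X+iy)=2Xy-\arg(X-\alpha+iy)
\end{equation}
increases with $X$ and is negative at $X=0$. It therefore has a single zero $X(y)$, which lies in $(0,\pi/2y)$. The curve $\kappa=X(|y|)+iy$, oriented upward, is the steepest-descent path through $\kappa_c$. We call it $\mathcal C$. On this curve
\begin{equation}\label{omega}
\omega(y)\equiv e^{\varphi(X+iy)}=\frac{\sin(2Xy)}{y}\,e^{X^2-y^2}
\end{equation}
is positive, and it decreases from $\omega(0)=1/z_c$ to $0$. Finally, for $0<z\leq z_c$ the equation
\begin{equation}\label{roots}
(\kappa-\alpha)e^{-\kappa^2}=z
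\end{equation}
has two real roots, $\alpha<\kappa_1\leq\kappa_c\leq\kappa_2$. It has no real roots for $z>z_c$, and for $z<0$ all its real roots are smaller than $\alpha$.

The following statements hold for every real $a$.
\begin{enumerate}
\item For every real $H$ the OFM problem has exactly one solution.

\item The function $s(H,a)$ is given parametrically by $H=-2\ln(2N/z)$ and two branches. On branch I, where $-\infty<z\leq z_c$,
\begin{equation}\label{branchI}
N=N_{\rm I}(z)=-\frac1\pi\int_0^\infty\ln\left[1-z\omega(y)\right]dy,\qquad
s=s_{\rm I}(z)=8N_{\rm I}(z)-\frac8\pi\int_0^\infty\Li_2\left[z\omega(y)\right]dy .
\end{equation}
On branch II, where $0<z<z_c$,
\begin{equation}\label{branchII}
N=N_{\rm I}(z)+\kappa_2-\kappa_1,\qquad
s=s_{\rm I}(z)+\frac{16}{3}\left(\kappa_2^3-\kappa_1^3\right)-4a\left(\kappa_2^2-\kappa_1^2\right).
\end{equation}
As $z$ goes up along branch I and back down along branch II, $H$ decreases strictly from $+\infty$ to $-\infty$.

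\item The function $s$ is real-analytic in $H$, with $\partial_Hs=-4N$ and $\partial_H^2s>0$ everywhere.

\item The optimal path is given by the unique solution of the linear equations (\ref{lin1})--(\ref{recon}) below. Its final profile is given explicitly by Eq.~(\ref{final}).

\item For the Cole-Hopf solution of Eq.~(\ref{rescaled}) and $H\geq H_0$,
\begin{equation}\label{LDP}
\lim_{\epsilon\to0}\epsilon\ln\operatorname{Prob}\left[h(0,1)\geq H\right]=-s(H,a).
\end{equation}
The same holds for the event $h(0,1)\leq H$ when $H\leq H_0$. Conditioned on either event, $h(x,t)$ converges in probability to the optimal path at each point $(x,t)$.
\end{enumerate}
We derive statements 1--4 in the rest of this section, and statement 5 in Appendix~\ref{app:ldp}.

\subsection{Scattering data}

Take any solution of the OFM problem. Equations~(\ref{pq}) are the compatibility condition of the Zakharov-Shabat system $\partial_x\Phi=U\Phi$, $\partial_t\Phi=V\Phi$ \cite{KLD2021}, where
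\begin{equation}
U=\begin{pmatrix}-\kappa/2&q\\-p&\kappa/2\end{pmatrix},\qquad
V=\begin{pmatrix}\kappa^2/2+pq&\partial_xq-\kappa q\\ \partial_xp+\kappa p&-\kappa^2/2-pq\end{pmatrix}.
\end{equation}
We write the Jost solution in columns as $\Phi=(\bfm\, e^{\vartheta},\bfn\, e^{-\vartheta})$, with $\vartheta=(\kappa^2t-\kappa x)/2$, and define it by
\begin{align}
m_1&=1-\int_x^\infty q\,m_2\,dy,& m_2&=\int_x^\infty e^{-\kappa(y-x)}p\,m_1\,dy,\label{volm}\\
n_1&=\frac1\kappa-\int_x^\infty e^{\kappa(y-x)}(q\,n_2-1)\,dy,& n_2&=1+\int_x^\infty p\,n_1\,dy.\label{voln}
\end{align}
Because $p$ and $q-1$ decay so fast, these Volterra equations can be solved by iteration for all complex $\kappa\neq0$. The vector $\bfm$ is entire in $\kappa$. The only singularity of $\bfn$ is a simple pole at $\kappa=0$, with residue $\bfm|_{\kappa=0}$. Also, $\det\Phi=1$.

The matrix $\partial_t\Phi-V\Phi$ solves the $x$ equation and decays faster than any exponential. Since $U$ is bounded, this matrix vanishes, so $\Phi$ solves the $t$ equation as well.

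The boundary conditions (\ref{robin}) are equivalent to \cite{Sklyanin}
\begin{equation}
V(0,t;\kappa)K(\kappa)=K(\kappa)V(0,t;-\kappa),\qquad K(\kappa)=\operatorname{diag}(\alpha+\kappa,\alpha-\kappa).
\end{equation}
It follows that the matrix
\begin{equation}\label{S}
S(\kappa)=\Phi(0,t;\kappa)^{-1}K(\kappa)\,\Phi(0,t;-\kappa)
\end{equation}
does not depend on time. In the rest of this subsection all vectors are taken at $x=0$, unless stated otherwise, and a bar denotes the change $\kappa\to-\kappa$. Then
\begin{equation}\label{Sentries}
S_{21}=e^{\kappa^2t}\det(\bfm,K\bar\bfm),\qquad S_{22}=\det(\bfm,K\bar\bfn),\qquad S_{11}=\det(K\bar\bfm,\bfn).
\end{equation}

As $t\to1$, the condition (\ref{ends}) gives $\bfm\to(1,z/2)^{\rm T}$, see Appendix~\ref{app:est}. Hence $S_{21}=-z\kappa e^{\kappa^2}$. At $t=0$ this equality reads
\begin{equation}\label{relA}
(\kappa-\alpha)\,m_1\bar m_2+(\kappa+\alpha)\,\bar m_1m_2=z\kappa e^{\kappa^2}.
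\end{equation}
At $t=0$ we also have $q=1$, and substitution into the $x$ equation shows that, for all $x$,
\begin{equation}\label{nm}
n_1=\bar m_1/\kappa,\qquad n_2=\bar m_1+\bar m_2/\kappa .
\end{equation}
The identity $\det\Phi=1$ thus becomes
\begin{equation}\label{relB}
m_1\bar m_2-\bar m_1m_2+\kappa\, m_1\bar m_1=\kappa .
\end{equation}
Let us define two entire functions, both real on the real axis:
\begin{equation}
f(\kappa)=m_1,\qquad g(\kappa)=(\kappa-\alpha)m_1-2m_2\qquad\text{at }x=t=0.
\end{equation}
Multiplying Eq.~(\ref{relB}) by $\kappa-\alpha$ and subtracting Eq.~(\ref{relA}), we obtain the central relation
\begin{equation}\label{WH}
f(-\kappa)\,g(\kappa)=F(\kappa)\equiv\kappa-\alpha-ze^{\kappa^2}.
\end{equation}
Equations (\ref{Sentries}) and (\ref{nm}) express the diagonal of $S$ through $f$ and $g$. The remaining entry follows from $\det S=\alpha^2-\kappa^2$ and Eq.~(\ref{WH}):
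\begin{equation}\label{Sexplicit}
S(\kappa)=-\begin{pmatrix}f(-\kappa)g(-\kappa)&(a+ze^{\kappa^2})/\kappa\\ z\kappa e^{\kappa^2}&f(\kappa)g(\kappa)\end{pmatrix}.
\end{equation}

We need two properties of $f$ and $g$. First, at $t=0$ the function $\psi(x)=e^{-\kappa x/2}m_1(x)$ solves
\begin{equation}\label{schr}
-\psi''-p(x,0)\,\psi=-\frac{\kappa^2}{4}\psi,\qquad\text{with}\quad f=\psi(0),\quad g=-2\psi'(0)-\alpha\psi(0).
\end{equation}
A zero of $f$ or $g$ with $\re\kappa>0$ therefore gives an eigenvalue $-\kappa^2/4$ of a self-adjoint operator, with a Dirichlet or a Robin boundary condition. \emph{All such zeros are real.}

Second, at $t=0$ Eq.~(\ref{volm}) gives $m_1=1-\kappa^{-1}\int_x^\infty[1-e^{-\kappa(y-x)}]\,p\,m_1\,dy$, while $\int_0^\infty p\,dx=N$. By the Riemann-Lebesgue lemma,
\begin{equation}\label{fgasym}
f(\kappa)=1-\frac N\kappa+o(1/\kappa),\qquad \frac{g(\kappa)}{\kappa-\alpha}=1-\frac N\kappa+o(1/\kappa)
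\end{equation}
as $|\kappa|\to\infty$ in any half-plane $\re\kappa\geq\text{const}$.

\subsection{Factorization}

The function $F$ has infinitely many complex zeros, and we must decide to which factor in Eq.~(\ref{WH}) each of them belongs. We begin with the real zeros, which are the roots of Eq.~(\ref{roots}).

Let $z>0$. Then $F<0$ at both ends of the real axis. By Eq.~(\ref{fgasym}), $g(\kappa)>0$ as $\kappa\to+\infty$, and $f(-\kappa)>0$ as $\kappa\to-\infty$. If $g$ had no real zero, $F$ would be positive near $-\infty$. If $f$ had no real zero, $F$ would be positive near $+\infty$. So each factor has a real zero. Therefore \emph{no solution exists for} $z>z_c$. For $0<z<z_c$ there are just two possibilities:
\begin{equation}\label{twocases}
\text{I:}\quad g(\kappa_1)=f(-\kappa_2)=0,\qquad\qquad \text{II:}\quad g(\kappa_2)=f(-\kappa_1)=0 .
\end{equation}
They merge at $z=z_c$. We assign this value, and all $z<0$, to case I.

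Now consider the non-real zeros, for $z\leq z_c$. We have $F=(\kappa-\alpha)(1-ze^\varphi)$. By Eq.~(\ref{imphi}), $0<|\im\varphi|<\pi$ at all non-real points with $0\leq\re\kappa<X(|\im\kappa|)$, so $F\neq0$ there. On $\mathcal C$ we have $1-z\omega>0$, except at the point $\kappa_c$ when $z=z_c$. We combine this with the reality of the zeros of $f$ and $g$ in the right half-plane. The result is that $g(\kappa)$ has only real zeros to the right of $\mathcal C$, and $f(-\kappa)$ has only real zeros to the left of $\mathcal C$. For $z>0$ these zeros are listed in Eq.~(\ref{twocases}).

For $z<0$ the real zeros of $F$ lie below $\alpha<\kappa_c$, so $g$ has no zeros to the right of $\mathcal C$. By Eq.~(\ref{fgasym}), $g/(\kappa-\alpha)$ then has zero winding number along $\mathcal C$. So does the positive function $1-z\omega$, and hence so does $f(-\kappa)$. Thus $f(-\kappa)$ has no zeros to the left of $\mathcal C$.

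Let $B(\kappa)=1$ in case I and $B(\kappa)=(\kappa-\kappa_2)/(\kappa-\kappa_1)$ in case II. We have shown that $\ln[g/((\kappa-\alpha)B)]$ is analytic to the right of $\mathcal C$, and that $\ln[f(-\kappa)B]$ is analytic to the left. Both functions are $O(1/\kappa)$ at infinity, and on $\mathcal C$ they add up to $\ln(1-z\omega)$. Cauchy's formula now gives
\begin{equation}\label{fg}
g(\kappa)=(\kappa-\alpha)B(\kappa)\,e^{\ell(\kappa)}\quad\text{to the right of }\mathcal C,\qquad
f(-\kappa)=\frac{e^{-\ell(\kappa)}}{B(\kappa)}\quad\text{to the left of }\mathcal C,
\end{equation}
where
\begin{equation}
\ell(\kappa)=\int_{\mathcal C}\frac{d\kappa'}{2\pi i}\,\frac{\ln\left[1-ze^{\varphi(\kappa')}\right]}{\kappa-\kappa'} .
\end{equation}
At $z=z_c$ the logarithms have an integrable singularity at $\kappa_c$, which does not affect the argument.

For an integrand that is even in $y$, the integral $\int_{\mathcal C}d\kappa/(2\pi i)$ reduces to $\pi^{-1}\int_0^\infty dy$. Comparing the $1/\kappa$ terms of Eqs.~(\ref{fgasym}) and (\ref{fg}), we obtain the expressions for $N$ in Eqs.~(\ref{branchI}) and (\ref{branchII}). Every solution of the OFM problem thus lies on branch I or on branch II.

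\subsection{The action}

We now show that each height occurs exactly once. On branch I we have $dN/dz>0$, and
\begin{equation}
Z=\frac{2N}{z}=\frac2\pi\int_0^\infty dy\int_0^1\frac{\omega\,du}{1-uz\omega}.
\end{equation}
This increases strictly with $z$, from $0$ at $z=-\infty$ to a finite value at $z_c$.

On branch II the roots obey $\varphi(\kappa_j)=-\ln z$, so
\begin{equation}\label{dN}
z\frac{dN}{dz}=\frac1\pi\int_0^\infty\frac{dy}{e^{v(y)}-1}-\frac{1}{\varphi'(\kappa_2)}+\frac{1}{\varphi'(\kappa_1)},\qquad v(y)=-\ln[z\omega(y)]>0 .
\end{equation}
The last term is negative. To the right of $\mathcal C$ the function $\varphi$ is real only on the real axis, so it takes the value $\varphi(\kappa_2)$ only at $\kappa_2$. Since $|\varphi|\sim|\kappa|^2$, we can close the contour to the right and obtain
\begin{equation}
\frac1\pi\int_0^\infty\frac{dy}{v(y)}=\int_{\mathcal C}\frac{d\kappa}{2\pi i}\,\frac{1}{\varphi(\kappa_2)-\varphi(\kappa)}=\frac1{\varphi'(\kappa_2)} .
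\end{equation}
Because $e^v-1>v$, the first two terms in Eq.~(\ref{dN}) have a negative sum. Hence $N$ and $Z=2N/z$ both increase strictly, and without bound, as $z$ decreases from $z_c$ to $0$.

The two branches therefore cover $0<Z<\infty$ exactly once. A minimizer exists for each $Z$, so every point of the two branches is realized.

Next we examine the junction of the branches. Integration by parts gives
\begin{equation}
N_{\rm I}=\int_{\mathcal C}\frac{d\kappa}{2\pi i}\,\kappa\,\partial_\kappa\ln\left(1-ze^{\varphi}\right).
\end{equation}
For $z$ near $z_c$ we deform $\mathcal C$ near $\kappa_c$ into a fixed contour that passes to the left of $\kappa_1$. This yields $N_{\rm I}=\kappa_1+J(z)$, where $J$ is analytic at $z_c$. Both branches are then described by the single formula $N=\kappa+J(z)$, with $z=(\kappa-\alpha)e^{-\kappa^2}$ and $\kappa$ near $\kappa_c$. At $\kappa=\kappa_c$ we have $dz/d\kappa=0$, so $dN/d\kappa=1$ and $dZ/d\kappa=2/z_c$. Thus $N$ is an analytic function of $Z$ on the whole positive axis, with $dN/dZ>0$.

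Appendix~\ref{app:est} establishes the usual relation $ds/dZ=4z$. It can be written as
\begin{equation}\label{ds}
ds=-4N\,dH=8\,dN-8N\,\frac{dz}{z},
\end{equation}
and statement 3 follows. Integrating Eq.~(\ref{ds}) from $z=0$, where $s=0$, gives $s_{\rm I}$. For a root $\kappa_j$ of Eq.~(\ref{roots}) we have $dz/z=[(\kappa_j-\alpha)^{-1}-2\kappa_j]\,d\kappa_j$, and therefore
\begin{equation}
8\,d\kappa_j-8\kappa_j\frac{dz}{z}=d\left(\frac{16}{3}\kappa_j^3-4a\kappa_j^2\right)-4a\frac{dz}{z}.
\end{equation}
We subtract this identity for $j=1$ from the one for $j=2$ and integrate from $z_c$. This gives Eq.~(\ref{branchII}) and completes the proof of statement 2.

\subsection{Optimal path}

Fix $x\geq0$ and $0<t<1$. Choose $c>0$ so large that $fg\neq0$ for $\re\kappa\geq c$, and let $\mathcal L$ be the line $\re\kappa=c$, oriented upward. We define
\begin{equation}
R(\kappa)=\frac{(a+ze^{\kappa^2})\,e^{\kappa^2t-\kappa x}}{\kappa f(\kappa)g(\kappa)},\qquad
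\tilde R(\kappa)=\frac{z\kappa\,e^{\kappa^2(1-t)-\kappa x}}{f(\kappa)g(\kappa)} .
\end{equation}
These functions are known from Eq.~(\ref{fg}), and they decay like Gaussians along $\mathcal L$. Let $\bfe_1$ and $\bfe_2$ be the coordinate vectors. Integrating by parts in Eqs.~(\ref{volm}) and (\ref{voln}), we find
\begin{equation}\label{mnasym}
\bfm(\kappa)=\bfe_1+O(1/\kappa),\qquad \bfn(-\kappa)=\bfe_2+O(1/\kappa)\qquad\text{for }\re\kappa\geq-c .
\end{equation}
Moreover, $\kappa\, m_2(\kappa)\to p$ and $-\kappa\, n_1(-\kappa)\to q$ as $\kappa\to+\infty$.

We also claim that
\begin{equation}\label{left}
\bfn(\kappa)+R(\kappa)\bfm(\kappa)=\bfe_2+O(1/\kappa),\qquad
\bfm(-\kappa)-\tilde R(\kappa)\bfn(-\kappa)=\bfe_1+O(1/\kappa)\qquad\text{for }\re\kappa\geq c .
\end{equation}
By Eqs.~(\ref{S}) and (\ref{Sexplicit}), at $x=0$ the two left-hand sides equal $-K(\kappa)\bfn(-\kappa)/(fg)$ and $-K(-\kappa)\bfm(\kappa)/(fg)$. There the claim follows from Eqs.~(\ref{fgasym}) and (\ref{mnasym}). The first combination obeys $l_1'=-\kappa l_1+ql_2$, $l_2'=-pl_1$. The second obeys $l_1'=ql_2$, $l_2'=-\kappa l_2-pl_1$. Integrating these equations forward from $x=0$ involves only the decaying kernel $e^{-\kappa(x-y)}$, whose integral is $O(1/\kappa)$. The estimate therefore holds at every $x$.

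Now apply Cauchy's formula on $\mathcal L$ to $\bfm(-\kappa')-\bfe_1$ and to $\bfn(\kappa')-\bfe_2-\bfm(0)/\kappa'$. Both are analytic and decaying to the left of $\mathcal L$. On $\mathcal L$ we substitute Eq.~(\ref{left}), whose left-hand sides are analytic to the right. For $\re\kappa>-c$ we obtain
\begin{align}
\bfm(\kappa)&=\bfe_1+\int_{\mathcal L}\frac{d\kappa'}{2\pi i}\,\frac{\tilde R(\kappa')\,\bfn(-\kappa')}{\kappa+\kappa'},\label{lin1}\\
\bfn(-\kappa)&=\bfe_2-\frac{\bfm(0)}{\kappa}-\int_{\mathcal L}\frac{d\kappa'}{2\pi i}\,\frac{R(\kappa')\,\bfm(\kappa')}{\kappa+\kappa'} .\label{lin2}
\end{align}
The limit $\kappa\to+\infty$ yields the optimal path $h=-2\ln q$ and the optimal noise $\rho=-4pq$:
\begin{equation}\label{recon}
q(x,t)=m_1(0)+\int_{\mathcal L}\frac{d\kappa}{2\pi i}\,R(\kappa)\,m_1(\kappa),\qquad
p(x,t)=\int_{\mathcal L}\frac{d\kappa}{2\pi i}\,\tilde R(\kappa)\,n_2(-\kappa).
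\end{equation}

Equations (\ref{lin1}) and (\ref{lin2}) have only one solution bounded on $\mathcal L$. Given any such solution, use their right-hand sides to define a matrix $M=(\bfm,\bfn)$ everywhere off the lines $\re\kappa=\pm c$. This matrix tends to the identity at infinity. On the two lines it has triangular jumps, fixed by $R$ and $\tilde R$. Its only other singularity is the pole of $\bfn$ at $0$, with residue $\bfm(0)$. The matrix $M_0$ built from the Jost solution has the same properties, and $\det M_0=1$. Hence $MM_0^{-1}$ is entire and tends to the identity, so $M=M_0$.

The height $H$ determines $z$ and the branch, and these determine $R$ and $\tilde R$. The solution of the OFM problem is therefore unique, which proves statement 1.

The final profile requires no integral equation. Let $\hat q(\kappa)=\int_0^\infty e^{-\kappa x}q(x,1)\,dx$, with $\re\kappa>0$. As $t\to1$, Eq.~(\ref{voln}) gives $\bfn(-\kappa)\to(-\hat q,\,1-z\hat q/2)^{\rm T}$ at $x=0$. Then $S_{22}=\alpha-\kappa+z\kappa\hat q$, and comparison with Eq.~(\ref{Sexplicit}) gives
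\begin{equation}\label{final}
\int_0^\infty e^{-\kappa x-h(x,1)/2}\,dx=\frac{\kappa-\alpha-f(\kappa)g(\kappa)}{z\kappa}.
\end{equation}
This completes statement 4.

\section{Distribution variance and tails}
\label{sec:tails}

\subsection{Variance}

For $|z|\leq z_c$ we can expand Eq.~(\ref{branchI}):
\begin{equation}\label{series}
N_{\rm I}=\sum_{n\geq1}\frac{I_nz^n}{n},\qquad s_{\rm I}=8\sum_{n\geq2}\frac{n-1}{n^2}I_nz^n,\qquad I_n=\int_{\mathcal C}\frac{d\kappa}{2\pi i}\,e^{n\varphi}.
\end{equation}
We straighten $\mathcal C$ into the line $\re\kappa=\kappa_c$ and write $(\kappa-\alpha)^{-n}$ as a Laplace integral. This gives
\begin{equation}\label{In}
I_n=\frac{1}{(n-1)!\sqrt{4\pi n}}\int_0^\infty u^{n-1}e^{\alpha u-u^2/4n}\,du .
\end{equation}
At $z=0$ we have $Z=2I_1$, which reproduces Eq.~(\ref{H0}). Eliminating $z$, we find
\begin{equation}\label{cubic}
s=\frac{2I_1^2}{I_2}(H-H_0)^2+\left(\frac{8I_1^3I_3}{9I_2^3}-\frac{I_1^2}{I_2}\right)(H-H_0)^3+\dots
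\end{equation}
The Gaussian part corresponds to the rescaled variance
\begin{equation}\label{variance}
\text{Var}_H\simeq\epsilon\,\frac{I_2}{4I_1^2}=\epsilon\,\frac{a\,\erfc(-a/\sqrt2)+\sqrt{2/\pi}\,e^{-a^2/2}}{\erfc^2(-a/2)} .
\end{equation}
For $a\gg1$ this becomes $\epsilon a/2$, as found in Ref.~\cite{MV}. At $a=0$ we have $I_1=1/2$, $I_2=\sqrt{2/\pi}$ and $I_3=3/2$. Equation~(\ref{cubic}) then gives $\sqrt{\pi/8}\,H^2+\sqrt{\pi/288}\,(\pi-3)H^3$, in agreement with Refs.~\cite{SM,MV}.

\subsection{$\lambda H\to\infty$ tail}

The limit $H\to-\infty$ corresponds to $z\to0$ on branch II. Here $N_{\rm I}$, $s_{\rm I}$ and $\kappa_1-\alpha$ are all $O(z)$. Thus $Z=2(\kappa_2-\alpha)/z+O(1)=2e^{\kappa_2^2}+O(1)$, so that $2\kappa_2^2=|H|-2\ln2+O(e^{-|H|/2})$. Equation~(\ref{branchII}) yields
\begin{equation}\label{solitontail}
s=\frac{4\sqrt2}{3}\left(|H|-2\ln2\right)^{3/2}-2a\left(|H|-2\ln2\right)+\frac{a^3}{3}+O\left(|H|^{1/2}e^{-|H|/2}\right).
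\end{equation}
This proves the subleading term $-2a|H|$ proposed in Ref.~\cite{MV}. The shifted soliton of that work also produced the term $a^3/3$, which was discarded there as beyond the accuracy of the calculation. We see that the soliton action is in fact exact to all algebraic orders, once $|H|$ is shifted by $2\ln2$.

Equation~(\ref{solitontail}) is not uniform in $a$. Let $a\to-\infty$ with $\kappa_2=|\alpha|\eta$ and $\eta>0$ fixed. On the line $\re\kappa=\kappa_c$ we have $z_c|e^\varphi|\leq e^{-(\im\kappa)^2}$, so $z_c^nI_n\leq(4\pi n)^{-1/2}$. By Eq.~(\ref{series}), $N_{\rm I}$ and $s_{\rm I}$ are then bounded uniformly in $a$. The equation $\varphi(\kappa_1)=\varphi(\kappa_2)$ gives $\kappa_1/|\alpha|\to-\min(\eta,1)$. Therefore $H=-a^2\eta^2/2+O(1)$, and
\begin{equation}\label{unbinding}
\frac{s}{|a|^3}\to\begin{cases}\frac43\eta^3,&\eta\leq1,\\[2pt] \frac23\eta^3+\eta^2-\frac13,&\eta\geq1.\end{cases}
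\end{equation}
The first line is $(8\sqrt2/3)|H|^{3/2}$, the action of a whole soliton. The second is the action of a soliton truncated by the wall. The second derivative of the limiting function jumps at $|H|=a^2/2$. By statement 3, this singularity is smoothed at any finite $a$.

\subsection{$\lambda H\to-\infty$ tail}

The limit $H\to+\infty$ corresponds to $z\to-\infty$. At large $y$ we have $X=O(1/y)$ and $\arg(\kappa-\alpha)=\pi/2+O(1/y)$ on $\mathcal C$, so
\begin{equation}
\ln\omega(y)=-y^2-\ln y+O(y^{-2}).
\end{equation}
Define $Y$ by $|z|\omega(Y)=1$, and put $u(y)=\ln[\omega(y)/\omega(Y)]$. The function $\ln(1+e^u)$ differs from $\max(u,0)$ by at most $e^{-|u|}$, and the integral of this bound over $y$ is $O(1/Y)$.

Since $\varphi$ is real on $\mathcal C$, the integral $\int_0^Y\varphi\,dy$ is the imaginary part of the antiderivative $\kappa^3/3-(\kappa-\alpha)\ln(\kappa-\alpha)+\kappa$ at $\kappa=X(Y)+iY$. This gives
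\begin{equation}
\int_0^Yu\,dy=\frac23Y^3+Y-(X-\alpha)\arg(X-\alpha+iY)=\frac23Y^3+Y+\frac{\pi a}{4}+O(1/Y).
\end{equation}
Using $\partial_Hs=-4N$ and $H=-2\ln(2N/z)$, we obtain
\begin{equation}\label{Ypar}
\partial_Hs=\frac{8}{3\pi}Y^3+\frac4\pi Y+a+O(1/Y),\qquad H=2Y^2-4\ln Y+2\ln\frac{3\pi}{4}+O(Y^{-2}).
\end{equation}
At fixed $H$, a change of $a$ shifts $Y$ only by $O(Y^{-3})$. Integration over $H$ therefore gives
\begin{equation}\label{aH}
s(H,a)=s(H,0)+aH+O(H^{1/2}).
\end{equation}
This is the scaling-violating term that was left undetermined in Ref.~\cite{MV}. More explicitly, Eq.~(\ref{Ypar}) gives $Y^2=H/2+\ln(2H/3\pi)+O(H^{-1}\ln H)$, and so
\begin{equation}\label{hdtail}
s=\frac{4\sqrt2}{15\pi}H^{5/2}+\frac{4\sqrt2}{3\pi}H^{3/2}\left(\ln\frac{2H}{3\pi}+\frac13\right)+aH+O\left(H^{1/2}\ln^2H\right).
\end{equation}
The $a$-independent terms agree with Refs.~\cite{SM,MV}.

The new term can be compared with the numerical data published in Ref.~\cite{MV}. At fixed $\Lambda=\partial_Hs$, changing $a$ from $1$ to $-1$ should raise $H$ by $2/\partial_H^2s\simeq2\pi/\sqrt{2H}$. For $H\simeq213$ this is about $0.3$. The values reported there for $\Lambda=10^3$ are $212.9$ and $213.2$.

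\section{Summary and discussion}
\label{sec:disc}

We have determined the short-time large-deviation function of an initially flat KPZ interface on a half-line, for every height and every boundary slope. The result, Eqs.~(\ref{branchI}) and (\ref{branchII}), is analytic and strictly convex in $H$. The optimal path is the only solution of the OFM equations, and it follows from the linear equations (\ref{lin1})--(\ref{recon}). The limiting results of Ref.~\cite{MV} are confirmed, and Eqs.~(\ref{variance}), (\ref{solitontail}) and (\ref{hdtail}) extend each of them.

In earlier solutions on the full line \cite{KLD2021,KLD2022} the additional branches were reached by analytic continuation. Here the two branches are the two ways of sharing the real zeros of $\kappa-a/2-ze^{\kappa^2}$ between two Jost functions. Self-adjointness of Eq.~(\ref{schr}) excludes all other possibilities, so no assumption like that of Ref.~\cite{Tsai} is needed.

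This step relies on the flat initial condition, and we have not extended it to general initial profiles. We have also not calculated the pre-exponential factor. The height at a point away from the wall \cite{Asida} is a natural next problem. The matrix (\ref{S}) is still conserved in that case, but $S_{21}$ then depends on the unknown final profile between the wall and the observation point.

\appendix

\section{Analytic estimates}
\label{app:est}

\emph{The functional $Z[w]$.} For $t\leq1$, Eq.~(\ref{green}) gives $0<G(x,y,t)\leq C\bar G(x-y,t)$. The propagator of $\partial_tq=\partial_x^2q+wq$, from $y$ to $x$ over a time $\tau\leq1$, is the Dyson series $\sum_n\langle k_n,w^{\otimes n}\rangle$. Here $k_n$ is a time-ordered product of $n+1$ kernels $G$. We use the identity $\bar G(x,t)^2=(8\pi t)^{-1/2}\bar G(x,t/2)$, perform the Gaussian convolutions, and integrate over the ordered times. The result is
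\begin{equation}
\|k_n\|\leq\frac{C^{n+1}}{\sqrt{\Gamma\left(\frac{n+1}{2}\right)}}\,\bar G(x-y,\tau).
\end{equation}
The series thus converges for every $w\in L^2$, and the propagator is bounded by a constant times $\bar G$. It is positive by the Feynman-Kac formula. Integration over $y$ gives
\begin{equation}\label{Zseries}
Z[w]=\sum_n\langle\chi_n,w^{\otimes n}\rangle,\qquad \sum_n r^n\|\chi_n\|<\infty\quad\text{for all }r>0 .
\end{equation}
Hence $Z[w]$ is analytic, and it is weakly continuous on bounded sets. It takes every positive value, as one sees by taking $w$ equal to an arbitrary constant for $x<1$ and to zero elsewhere. Weak compactness of balls now shows that the minimum (\ref{action}) is attained, and that $s$ is lower semicontinuous in $Z$. Since the gradient $Pq$ is nonzero, a minimizer obeys Eq.~(\ref{stat}).

\emph{Regularity.} For any solution of Eq.~(\ref{stat}), $q$ is bounded, and $|p|$ and $|w|$ are at most $C\bar G(x,1-t)$. Duhamel's formula then shows that $q$ is continuous for $0\leq t\leq1$, that $p$ is continuous for $0\leq t<1$, and that $|q-1|\leq Ce^{-x^2/8}$. The potential $w$ is bounded away from $t=1$. Standard parabolic estimates therefore make $p$ and $q$ smooth for $0<t<1$, up to $x=0$, with derivatives that decay faster than any exponential. The semigroup property gives $\int_0^\infty Pq\,dx=Z$, which is Eq.~(\ref{N}).

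\emph{End points in time.} By these bounds, the solutions of Eqs.~(\ref{volm}) and (\ref{voln}) are continuous at $t=0$. Eliminating $m_2$ from Eq.~(\ref{volm}) gives a Volterra equation for $m_1$ with a kernel bounded by $C|p(y,t)|\,y\,e^{|\kappa|y}$. The integral of this bound is $O(\sqrt{1-t})$. So $m_1\to1$ uniformly as $t\to1$, and $m_2\to z/2$ at $x=0$.

For $\re\kappa>0$ we have $\bar n_1=-\int_x^\infty e^{-\kappa(y-x)}q\,\bar n_2\,dy$. The resulting Volterra equation for $\bar n_2$ has a kernel bounded by $Ce^{-y\re\kappa}$, uniformly in $t$. Thus $\bar n_2$ stays bounded, and it tends to $1$ at every $x>0$ as $t\to1$. This gives the limit used in Eq.~(\ref{final}).

\emph{Derivative of the action.} Let $w$ be a minimizer at a given $Z$, and perturb it along $Pq$. By Eq.~(\ref{stat}),
\begin{equation}
s(Z+\delta)\leq s(Z)+4z\delta+o(\delta)
\end{equation}
for both signs of $\delta$. Together with lower semicontinuity, this makes $s$ continuous. The classification and monotonicity in Sec.~\ref{sec:exact} show that $z$ is a continuous function of $Z$. The continuous function $s-4\int z\,dZ$ then has a nonpositive upper Dini derivative in both directions at every point, so it is constant. Hence $ds/dZ=4z$.

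\section{From the action to probabilities}
\label{app:ldp}

We follow the strategy used on the full line in Ref.~\cite{LT}. The Cole-Hopf solution of Eq.~(\ref{rescaled}) is $h=-2\ln q$, where $q$ solves the It\^o equation $\partial_tq=\partial_x^2q-\frac12\sqrt\epsilon\,\xi q$ with the Robin condition \cite{CS}. Thus
\begin{equation}
q(0,1)=\sum_n\left(-\frac{\sqrt\epsilon}{2}\right)^n\mathcal I_n,
\end{equation}
where $\mathcal I_n$ is the iterated Wiener integral of the kernel $\chi_n$ from Eq.~(\ref{Zseries}).

A finite sum of this form obeys a large-deviation principle with speed $1/\epsilon$ \cite{HW}. Its rate function at a given value is the infimum of $\|\rho\|^2/2$ over all $\rho$ for which the sum, with $\sqrt\epsilon\,\xi$ replaced by $\rho$, takes that value.

By Gaussian hypercontractivity, the $L^r$ norm of $\mathcal I_n$ is at most $r^{n/2}\|\chi_n\|$ for $r\geq2$. Take $r=b/\epsilon$, with $b>0$ arbitrary. The terms with $n>n_0$ then have a total $L^r$ norm of at most $\sum_{n>n_0}b^{n/2}\|\chi_n\|$. For any $\delta>0$ and large enough $n_0$, Markov's inequality bounds by $e^{-b/\epsilon}$ the probability that their sum exceeds $\delta$ in absolute value.

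The finite sums are therefore exponentially good approximations. By Eq.~(\ref{Zseries}), the truncated functionals converge to $Z[w]$ uniformly on balls. The large-deviation principle thus passes to $q(0,1)$ \cite{DZ}, with the rate function (\ref{action}). Since $s$ is continuous, and monotone on each side of $H_0$, Eq.~(\ref{LDP}) follows.

The same argument applies to the pair $q(0,1)$, $q(x,t)$. Because the minimizer is unique, any fixed deviation of $q(x,t)$ from the optimal path costs a strictly larger action. This gives the conditional convergence in statement 5.

\end{document}
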